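\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newcommand{\ethb}{\bar\eth}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Charged horizons of Petrov type D with aligned Maxwell field are classified,
for every cosmological constant and with no symmetry assumption. Those with a
spherical cross-section are Kerr--Newman--(anti) de Sitter horizons, except
for one explicit family which occurs only for positive cosmological constant.
Without the alignment, there are type D horizons whose cross-sections have no
Killing field.
\end{abstract}

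\title[Charged horizons of Petrov type D]{Charged horizons of Petrov type D
and the local uniqueness of the Kerr--Newman horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A black hole in equilibrium can be described by its horizon alone, with no
conditions at infinity, see \cite{ABL}. We work in a smooth four dimensional
solution of the source-free Einstein--Maxwell equations with cosmological
constant $\Lambda$. A \emph{non-expanding horizon} is a null hypersurface $H$
of zero expansion whose generators are the fibres of a bundle $H\to S$ over a
closed, connected, oriented surface. The bundle may be non-trivial, and $H$
may lie on the boundary of the spacetime. The horizon induces on $S$ a
Riemannian metric $g$ and two complex functions, the Newman--Penrose
components $\Phi=\Phi_1$ of the Maxwell field and $\Psi=\Psi_2$ of the Weyl
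tensor. We call $(g,\Phi,\Psi)$ the \emph{data} of $H$. The radius $R$ and the
complex charge $Q$ are defined by
\begin{equation*}
4\pi R^2=\int_S dA,\qquad Q=\frac{\sqrt2}{4\pi}\int_S\Phi\,dA .
\end{equation*}

The data of a general horizon depend on arbitrary functions, whereas the
Kerr--Newman family is finite dimensional. The local no-hair problem is to
find a condition on $H$ which singles out this family. The natural candidate
is algebraic. The generators of any non-expanding horizon are principal for
the Maxwell field and repeated principal for the Weyl tensor. In the
Kerr--Newman spacetime there is a second such direction.

\begin{dfn}\label{d:aligned}
A non-expanding horizon is \emph{of aligned type D} if there is a smooth field
of transversal null directions along $H$ with respect to which
$\Psi_3=\Psi_4=\Phi_2=0$ on $H$. Zeros of $\Psi_2$ are allowed. The horizon is
\emph{charged} if $\Phi\not\equiv0$.
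\end{dfn}

Previous work on this condition concerns the vacuum equations. Lewandowski and
Paw\l owski \cite{LP1} introduced it and showed that axisymmetric type D
horizons with spherical cross-sections have the data of a Kerr horizon.
Dobkowski-Ry\l ko, Lewandowski and Paw\l owski \cite{DLP1,DLP2} added the
cosmological constant. Axisymmetric horizons with non-trivial bundle were
found in \cite{DLR}, and surfaces of positive genus were treated in
\cite{DKLS,U1}. Axial symmetry was derived in \cite{LS} from the type D
condition on \emph{both} branches of a bifurcate horizon, see also \cite{CRV}.
Whether it follows for a single horizon over the sphere is listed as unknown
in \cite{U1}. With a Maxwell field, uniqueness is known for \emph{extremal}
horizons, whose data satisfy an additional constraint. This is due to
Lewandowski and Paw\l owski \cite{LP2} under axial symmetry, and to Colling,
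Katona and Lucietti \cite{CKL} in general, following the vacuum theorem of
Dunajski and Lucietti \cite{DL}.

We solve the problem for charged horizons. No symmetry, stationarity or
bifurcation surface is assumed, and nothing is required of the surface
gravity.

\begin{thrm}\label{t:class}
Let $H$ be a charged horizon of aligned type D. Then either $\Phi$, $\Psi$ and
the curvature of $g$ are constant, or $S$ is a sphere and there are
coordinates $x\in[-1,1]$, $\varphi\in\mathbb R/2\pi\mathbb Z$ in which
\begin{gather}
g=R^2\Bigl(\frac{dx^2}{P}+P\,d\varphi^2\Bigr),\qquad
P=1-x^2+\Bigl(1-\frac{\Lambda R^2}{3}\Bigr)\frac{(1-x^2)^2}{|\zeta|^2},
\label{e:metric}\\
\Phi=\frac{q}{\zeta^2},\qquad
\Psi=-\frac{\mu}{\zeta^3}+\frac{2|q|^2}{\zeta^3\bar\zeta},\qquad
\zeta=\eta+i(x+b).\label{e:fields}
\end{gather}
Here $\eta,b\in\mathbb R$ and $q,\mu\in\mathbb C$ are constants, and $\zeta$
has no zero on $[-1,1]$. In particular, if $S$ is a sphere then the data are
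axially symmetric.
\end{thrm}

For the usual black hole topology this gives the following no-hair theorem.
It has exactly one exceptional value of the area, which is present only when
$\Lambda>0$.

\begin{thrm}\label{t:KN}
Let $H$ be a charged horizon of aligned type D with a global cross-section
diffeomorphic to $S^2$. If
\begin{equation}\label{e:generic}
R^2+|Q|^2\neq\tfrac13\Lambda R^4,
\end{equation}
then the data of $H$ are those of a Killing horizon of a Kerr--Newman--(anti)
de Sitter spacetime. On the other hand, for any $R>0$ and $Q\ne0$ violating
\eqref{e:generic} there is a two-parameter family of such horizons, with
radius $R$ and charge $Q$, whose data are not of Kerr--Newman--(anti) de
Sitter form.
\end{thrm}

Our last result shows that in Einstein--Maxwell theory the Petrov type of the
Weyl tensor alone forces no symmetry. Thus the condition $\Phi_2=0$ cannot be
removed from Definition~\ref{d:aligned}.

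\begin{thrm}\label{t:hair}
Let $g_0$ be the round metric of radius $R_0$ on $S^2$, and let $q_0>0$
satisfy $2q_0^2+\Lambda/3\ne R_0^{-2}$. For every smooth
$\Phi:S^2\to\mathbb C$ sufficiently close to $q_0$ in $C^4$, there is a
non-expanding horizon with Maxwell component $\Phi$, and with $g$ close to
$g_0$, at every point of which the Weyl tensor is of Petrov type D. There are
such $\Phi$, arbitrarily close to $q_0$, for which $g$ has no non-zero Killing
field.
\end{thrm}

The main step is the divergence formula of Theorem~\ref{t:div}. Identities
which equate a divergence with a sum of squares have a long history in black
hole uniqueness, see \cite{Ro} for exteriors and \cite{DL,CKL} for extremal
horizons. Here the function $F=\Phi^{-1/2}$ turns out to be the potential of a
holomorphic vector field, and we wish to show that $\bar F$ is one too. We
start from the Bochner identity which underlies Calabi's theorem \cite{Ca} on
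the symmetries of extremal K\"ahler metrics. Its error term is the Gauss
curvature times the Jacobian of $F$. The difficulty caused by the charge is
that the curvature is not given as a function of $F$: it is tied to $F$ only
through an inhomogeneous Cauchy--Riemann equation. We show that the error term
is nevertheless a second square, of the right sign, up to a divergence.

\begin{rmrk}
Theorems~\ref{t:class} and \ref{t:KN} determine the data on $H$, not the
surrounding spacetime, which may contain radiation. In Theorem~\ref{t:KN} the
mass parameter is any real number, and the Killing horizon may be inner,
outer, cosmological or degenerate.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:review} collects the known
facts about non-expanding horizons that we need. In Section~\ref{s:system} the
aligned type D condition is reduced to a system on $S$. Section~\ref{s:div}
contains the divergence formulas, and the three theorems are proved in
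Section~\ref{s:proofs}.

\begin{conv}\label{conv}
The following notation is used throughout.
\begin{itemize}
\item The Newman--Penrose notation is that of \cite[Chapter 7]{ES}, except
that the real null vectors are called $\ell,n$ and the spin coefficient $\pi$
is written $\varpi$. The Maxwell field is normalized so that the Einstein
equations give $\Phi_{ab}=\Phi_a\bar\Phi_b$.
\item On $S$, $K$ is the Gauss curvature and $m$ is a local vector field of
type $(1,0)$ with $g(m,\bar m)=1$. The covariant derivatives along $m$ and
$\bar m$ are $\eth$ and $\ethb$. For a function $f$ we have
$\eth^2f=\nabla df(m,m)$, $\ethb^2f=\nabla df(\bar m,\bar m)$ and
$2\eth\ethb f=\Delta f$.
\item If $\xi$ has spin weight $s$, then
\begin{equation}\label{e:comm}
(\ethb\eth-\eth\ethb)\,\xi=sK\xi .
\end{equation}
If $s=1$, then $\ethb\xi$ and $\eth\bar\xi$ are divergences of globally
defined complex vector fields.
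\end{itemize}
\end{conv}

\section{Non-expanding horizons}\label{s:review}

We refer to \cite{ABL,LP2} for the facts in this paragraph. Let
$(\ell,n,m,\bar m)$ be a null frame along $H$ with $\ell$ tangent to the
generators. By the Raychaudhuri and Codazzi equations,
\begin{equation}\label{e:NEH}
\kappa=\rho=\sigma=0,\qquad \Phi_0=\Psi_0=\Psi_1=0\qquad\text{on }H.
\end{equation}
Once the orientation is fixed, $\Phi_1$ and $\Psi_2$ do not depend on the
frame. They and the induced metric are constant along the generators, so they
descend to $S$. The connection induced on $TH/\mathbb R\ell$ is the pull-back
of the Levi-Civita connection of $g$. The rotation form $\omega$ is defined by
$\nabla_X\ell=\omega(X)\ell$ for $X\in TH$. Its differential is the pull-back
of a two-form $\Omega\,dA$ on $S$, and
\begin{equation}\label{e:gauss}
K+i\Omega=-2\Psi+2|\Phi|^2+\frac\Lambda3 .
\end{equation}
In particular, $\int_S\Im\Psi\,dA=0$ if $H$ has a global cross-section.

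\subsection{The transport equations}
Given a transversal null direction, we choose the frame locally so that $n$
points in this direction, $\ell$ is affinely parametrized, and $m$ projects to
a fixed vector field on $S$. Then $\varepsilon=0$. Moreover,
$\bar\delta f=\ethb f$ for functions on $S$, and
$(\bar\delta+\alpha-\bar\beta)\xi=\ethb\xi$ for quantities of spin weight $-1$
on $S$.

\begin{prop}\label{p:transport}
In such a frame the following equations hold on $H$:
\begin{align}
D\lambda&=(\bar\delta+\alpha-\bar\beta)\varpi+\varpi^2,\label{e:T1}\\
D\Phi_2&=\ethb\Phi+2\varpi\Phi,\label{e:T2}\\
D\Psi_3&=\ethb\Psi+3\varpi\Psi+\bar\Phi\,\ethb\Phi,\label{e:T3}\\
D\Psi_4&=(\bar\delta+2\alpha+4\varpi)\Psi_3
+\bar\Phi\,(\bar\delta+2\alpha)\Phi_2-\lambda\,(3\Psi+2|\Phi|^2).\label{e:T4}
\end{align}
\end{prop}

\begin{proof}
The first two are a Ricci identity and a Maxwell equation from
\cite[Chapter 7]{ES}, simplified by \eqref{e:NEH} and $\varepsilon=0$. Two of
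the Bianchi identities listed there become
\begin{align*}
D\Psi_3&=\bar\delta\Psi_2+3\varpi\Psi_2+D\Phi_{21}-2\varpi\Phi_{11},\\
D\Psi_4&=(\bar\delta+2\alpha+4\varpi)\Psi_3-\lambda(3\Psi_2+2\Phi_{11})
+(\bar\delta+2\alpha-2\bar\tau)\Phi_{21}-n(\Phi_{20}).
\end{align*}
Since $D\Phi_{21}=\bar\Phi\,D\Phi_2$, the first of these and \eqref{e:T2} give
\eqref{e:T3}. Another Maxwell equation reads
$n(\Phi_0)=(\delta-2\tau)\Phi_1$ on $H$. Hence
$n(\Phi_{20})=\Phi_2(\bar\delta-2\bar\tau)\bar\Phi_1$, and \eqref{e:T4}
follows.
\end{proof}

\subsection{Bifurcate horizons}
To construct examples we use the solution of the characteristic initial value
problem with two non-expanding initial hypersurfaces. It is not needed for the
uniqueness statements.

\begin{thrm}[{\cite{Ra1,Ra2}, see also \cite{Re}}]\label{t:racz}
Let $g$ be a metric, $\omega$ a one-form and $\Phi$ a complex function on $S$,
all smooth, and let $\Lambda\in\mathbb R$. There is a solution of the
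Einstein--Maxwell equations on a region bounded to the past by two
non-expanding null hypersurfaces $H$, $H'$ issuing from $S$, smooth up to this
boundary, such that $H$ induces on $S$ the metric $g$, the rotation form
$\omega$ and the Maxwell component $\Phi$.
\end{thrm}

\begin{lemma}\label{l:bif}
In this situation let $v$ be the affine parameter on $H$ with $Dv=1$ and
$v|_S=0$. Let $n$ be tangent to the generators of $H'$ on $S$ and parallel
along the generators of $H$. Put $\psi=\ethb\Psi+\bar\Phi\,\ethb\Phi$. Then on
$H$
\begin{equation}\label{e:bif}
\Phi_2=v\,\ethb\Phi,\qquad \Psi_3=v\psi,\qquad
\Psi_4=\frac{v^2}{2}\bigl(\ethb\psi+\bar\Phi\,\ethb^2\Phi\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The choice of $n$ gives $\varpi=0$. By \eqref{e:NEH} applied to $H'$, the
quantities $\lambda,\Phi_2,\Psi_3,\Psi_4$ vanish on $S$. So
\eqref{e:T1}--\eqref{e:T3} give $\lambda=0$ and the first two formulas.

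The Ricci identities give $D\alpha=D\beta=0$, and the commutator of $D$ and
$\bar\delta$ applied to $v$ gives $D\bar\delta v=-(\alpha+\bar\beta)$. Thus
$\bar\delta v=-(\alpha+\bar\beta)v$. It follows that
$(\bar\delta+2\alpha)(v\xi)=v\,\ethb\xi$ for every $\xi$ of spin weight $-1$
on $S$. Integrating \eqref{e:T4} gives the third formula.
\end{proof}

\section{The equations of an aligned horizon}\label{s:system}

In the next two lemmas $H$ is a charged horizon of aligned type D, and $n$ is
the direction given by Definition~\ref{d:aligned}. Equations
\eqref{e:T2}--\eqref{e:T4} become
\begin{equation}\label{e:aligned}
\ethb\Phi=-2\varpi\Phi,\qquad
\ethb\Psi=\varpi\,(2|\Phi|^2-3\Psi),\qquad
\lambda\,(3\Psi+2|\Phi|^2)=0 .
\end{equation}

\begin{lemma}\label{l:nonzero}
The function $\Phi$ has no zeros.
\end{lemma}

\begin{proof}
Restrict the first equation in \eqref{e:aligned} to a local section of
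$H\to S$. In a holomorphic coordinate $z$ it reads $\Phi_{\bar z}=a\Phi$ with
$a$ smooth. If $w_{\bar z}=a$ locally, then $e^{-w}\Phi$ is holomorphic. Since
$S$ is connected and $\Phi\not\equiv0$, the zeros of $\Phi$ are isolated and
have positive index. The indices of a complex function on a closed oriented
surface add up to zero, so there are no zeros.
\end{proof}

After passing to a connected double cover of $S$ if necessary, we can define
smooth functions $F$ and $G$ by
\begin{equation*}
\Phi=F^{-2},\qquad G=F^3\Psi .
\end{equation*}
By \eqref{e:aligned}, $\varpi=\ethb F/F$, so $\varpi$ is constant along the
generators. The second equation in \eqref{e:aligned} and the real part of
\eqref{e:gauss} take the form
\begin{gather}
\ethb G=2\bar F^{-2}\,\ethb F,\label{e:G}\\
K=-2\Re(GF^{-3})+2|F|^{-4}+\frac\Lambda3 .\label{e:K}
\end{gather}

We would like to deduce from \eqref{e:aligned} and \eqref{e:T1} that
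$\ethb^2F=0$. The obstacle is the factor $3\Psi+2|\Phi|^2$, familiar from the
exceptional case of the Goldberg--Sachs theorem for Einstein--Maxwell fields,
see \cite{ES}. A priori it could vanish on an open subset of $S$. The next
lemma deals with this possibility.

\begin{lemma}\label{l:hol}
Everywhere on $S$ we have
\begin{equation}\label{e:F}
\ethb^2F=0 .
\end{equation}
\end{lemma}

\begin{proof}
Over a point where $3\Psi+2|\Phi|^2\ne0$, the coefficient $\lambda$ vanishes
along the whole generator. There \eqref{e:T1} gives
$0=\ethb\varpi+\varpi^2=\ethb^2F/F$. Suppose that the open set
$U=\{\ethb^2F\ne0\}$ is not empty. On $U$ we have $G=-\frac23F\bar F^{-2}$, so
\eqref{e:G} and \eqref{e:K} give
\begin{equation}\label{e:onU}
\frac{\ethb\bar F}{\bar F}=2\,\frac{\ethb F}{F},\qquad
K=\frac{10}3|F|^{-4}+\frac\Lambda3\qquad\text{on }\overline U .
\end{equation}
The first relation says that $h=F^2/\bar F$ is holomorphic on $U$. Note that
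$F^3=h^2\bar h$.

Write $g=2e^{2u}|dz|^2$ and $m=e^{-u}\partial_z$, and put
$X=e^{-2u}F_{\bar z}$. Then $X\partial_z$ is a global vector field,
$\ethb^2F=X_{\bar z}$, and $K=-2e^{-2u}u_{z\bar z}$. On $U$ the function
$F_{\bar z}$ is locally the product of a holomorphic and an antiholomorphic
function. Therefore
\begin{equation}\label{e:logX}
e^{-2u}\,\partial_z\Bigl(\frac{X_{\bar z}}{X}\Bigr)
=K=\frac{10}3|F|^{-4}+\frac\Lambda3\qquad\text{on }U\cap\{X\ne0\}.
\end{equation}

Let $V=S\setminus\overline U$. We claim that $dF=0$ at every
$p\in\partial V$. Suppose that $X(p)\ne0$. The left and right sides of
\eqref{e:logX} are then smooth near $p$, and they have the same differential
at $p$ because $p\in\overline U$. The left side vanishes on $V$ near $p$, so
this differential is zero. Thus $d|F|=0$ at $p$. But \eqref{e:onU} gives
$\ethb\log|F|^2=3\,\ethb F/F$, which is not zero at $p$. This contradiction
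shows that $\ethb F(p)=0$. By \eqref{e:onU} also $\ethb\bar F(p)=0$, which
proves the claim.

Rad\'o's theorem states that a continuous function which is holomorphic away
from its zeros is holomorphic. The field $X\partial_z$ is holomorphic on $V$
and vanishes on $\partial V$, so its extension from $V$ by zero is holomorphic
on $S$. The extension vanishes on $U$, hence everywhere. Thus $F$ is
holomorphic on $V$. The same argument, applied to the holomorphic one-form
$dF$ on $V$, shows that $dF=0$ on $V$.

It follows that $\ethb h=0$ on the dense set $U\cup V$, whether or not $V$ is
empty. So $h$ is holomorphic on the closed surface $S$ and is constant. Then
$F$ is constant, contrary to $U\ne\emptyset$.
\end{proof}

The system we have obtained is also sufficient.

\begin{lemma}\label{l:converse}
Let $g$, a nowhere vanishing $F$, and $G$ satisfy \eqref{e:G}, \eqref{e:K} and
\eqref{e:F} on $S$. Put $\Phi=F^{-2}$ and $\Psi=GF^{-3}$, and suppose that
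$\int_S\Im\Psi\,dA=0$. Then $(g,\Phi,\Psi)$ are the data of a horizon of
aligned type D with a global cross-section.
\end{lemma}

\begin{proof}
Choose $\omega$ with $d\omega=-2\Im\Psi\,dA$ and apply Theorem~\ref{t:racz}.
By \eqref{e:gauss} the resulting horizon has the given data. Put
$\xi=\ethb F/F$. Then $\ethb\xi=-\xi^2$, $\ethb\Phi=-2\xi\Phi$ and
$\ethb\Psi=\xi(2|\Phi|^2-3\Psi)$. So \eqref{e:bif} reads
\begin{equation*}
\Phi_2=-2v\xi\Phi,\qquad \Psi_3=-3v\xi\Psi,\qquad \Psi_4=6v^2\xi^2\Psi .
\end{equation*}
A null rotation about $\ell$ with parameter $c$ replaces these components by
$\Phi_2+2c\Phi$, $\Psi_3+3c\Psi$ and $\Psi_4+4c\Psi_3+6c^2\Psi$. All three
vanish for $c=v\xi$.
\end{proof}

\section{Divergence formulas}\label{s:div}

Throughout this section $(g,F,G)$ is a solution of \eqref{e:G}, \eqref{e:K}
and \eqref{e:F}, with $F$ nowhere zero. For two functions $f_1,f_2$ the
bracket
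\begin{equation*}
\{f_1,f_2\}=\ethb f_1\,\eth f_2-\eth f_1\,\ethb f_2
=\ethb(f_1\,\eth f_2)-\eth(f_1\,\ethb f_2)
\end{equation*}
is a divergence. We set
\begin{equation*}
J=\{F,\bar F\}=|\ethb F|^2-|\eth F|^2,\qquad L=\eth\ethb F,\qquad
B=\eth G-2\bar F^{-2}\,\eth F .
\end{equation*}
Up to sign, the real function $J$ is the Jacobian of $F:S\to\mathbb C$. The
quantities $\eth^2F$ and $B$ measure the failure of \eqref{e:F} and
\eqref{e:G} when $\ethb$ is replaced by $\eth$.

\begin{lemma}\label{l:div1}
We have
\begin{equation*}
\ethb\bigl(\eth^2F\,\ethb\bar F+L\,\eth\bar F\bigr)
-\eth\bigl(L\,\ethb\bar F\bigr)=|\eth^2F|^2-KJ .
\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{e:comm} to $\eth F$ and to $\ethb F$. In view of \eqref{e:F} this
gives
\begin{equation*}
\ethb\,\eth^2F=\eth L+K\,\eth F,\qquad \ethb L=-K\,\ethb F .
\end{equation*}
Therefore
\begin{align*}
\ethb(\eth^2F\,\ethb\bar F)&=|\eth^2F|^2+\eth L\,\ethb\bar F+K|\eth F|^2,\\
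\ethb(L\,\eth\bar F)&=|L|^2-K|\ethb F|^2,\\
\eth(L\,\ethb\bar F)&=|L|^2+\eth L\,\ethb\bar F .
\end{align*}
Add the first two lines and subtract the third.
\end{proof}

\begin{lemma}\label{l:div2}
We have
\begin{gather}
\ethb B=-4\bar F^{-3}J,\label{e:divB}\\
\{G,\bar G\}+2\Re\eth(G\bar B)
=|B|^2+4\Bigl(K-|F|^{-4}-\frac\Lambda3\Bigr)J .\label{e:div2}
\end{gather}
\end{lemma}

\begin{proof}
The operators $\eth$ and $\ethb$ commute on functions, so \eqref{e:G} gives
\begin{equation*}
\ethb B=\eth(2\bar F^{-2}\ethb F)-\ethb(2\bar F^{-2}\eth F)
=-4\bar F^{-3}\bigl(|\ethb F|^2-|\eth F|^2\bigr).
\end{equation*}
This is \eqref{e:divB}. Its complex conjugate yields
\begin{equation}\label{e:a}
2\Re\eth(G\bar B)=2\Re(\bar B\,\eth G)-8\Re(GF^{-3})\,J .
\end{equation}
Next, by \eqref{e:G} and the definition of $B$,
\begin{equation*}
|\ethb G|^2=4|F|^{-4}|\ethb F|^2,\qquad |\eth G-B|^2=4|F|^{-4}|\eth F|^2 .
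\end{equation*}
Subtracting, and using $\{G,\bar G\}=|\ethb G|^2-|\eth G|^2$, we find
\begin{equation}\label{e:b}
\{G,\bar G\}=4|F|^{-4}J-2\Re(\bar B\,\eth G)+|B|^2 .
\end{equation}
The cross terms cancel in the sum of \eqref{e:a} and \eqref{e:b}. By
\eqref{e:K}, what remains is \eqref{e:div2}.
\end{proof}

We can now state the main technical result.

\begin{thrm}\label{t:div}
Every solution of \eqref{e:G}, \eqref{e:K} and \eqref{e:F} satisfies
\begin{multline}\label{e:div}
\ethb\bigl(\eth^2F\,\ethb\bar F+L\,\eth\bar F\bigr)
-\eth\bigl(L\,\ethb\bar F\bigr)+\frac12\Re\eth(G\bar B)\\
+\frac14\{G,\bar G\}+\{F^{-1},\bar F^{-1}\}+\frac\Lambda3\{F,\bar F\}
=|\eth^2F|^2+\frac14|B|^2 .
\end{multline}
Each term on the left is a divergence.
\end{thrm}

\begin{proof}
Add one quarter of \eqref{e:div2} to the formula of Lemma~\ref{l:div1}. The
terms $KJ$ cancel, and the right side becomes
$|\eth^2F|^2+\frac14|B|^2-(|F|^{-4}+\Lambda/3)J$. It remains to note that
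$|F|^{-4}J=\{F^{-1},\bar F^{-1}\}$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:class}}
By Section~\ref{s:system} we may apply Theorem~\ref{t:div} on $S$ or on its
double cover. Integrating \eqref{e:div} gives $\eth^2F=0$ and $B=0$. Together
with \eqref{e:F}, \eqref{e:G} and \eqref{e:divB}, this shows that
\begin{equation}\label{e:rigid}
\nabla dF=\tfrac12(\Delta F)\,g,\qquad dG=2\bar F^{-2}dF,\qquad
dF\wedge d\bar F=0 .
\end{equation}
If $F$ is constant, then so are $G$, $\Phi$, $\Psi$ and $K$.

Otherwise let $f$ be a non-constant one among $\Re F$ and $\Im F$. Its Hessian
is a multiple of $g$, so the rotation $Y$ of $\nabla f$ by a right angle is a
Killing field. It has zeros, at the extrema of $f$. The zeros of a non-trivial
Killing field on a surface are isolated and have index one. Hence the surface
is a sphere and $Y$ has exactly two zeros. In particular, no double cover was
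needed. The flow of $Y$ is periodic, since an isometry is determined by its
differential at a fixed point.

Thus $g$ is a metric of revolution. It has the form given in \eqref{e:metric}
for some smooth function $P(x)$, where $x$ is an affine function of $f$ and
\begin{equation}\label{e:poles}
P(\pm1)=0,\qquad P'(\pm1)=\mp2,\qquad P''=-2R^2K .
\end{equation}
By the last equation in \eqref{e:rigid} we have $YF=0$, so $F=F(x)$. The
Hessians of both $F$ and $x$ are multiples of $g$, hence $F''=0$. Therefore
$F$ is a constant multiple of $\zeta=\eta+i(x+b)$ for some real $\eta$ and
$b$, and $\Phi=q\zeta^{-2}$. Put $e=2|q|^2$. As $d\bar\zeta=-d\zeta$, the
second equation in \eqref{e:rigid} becomes
\begin{equation}\label{e:ode}
d(\zeta^3\Psi)=e\,\bar\zeta^{-2}d\zeta=d\bigl(e/\bar\zeta\bigr).
\end{equation}
This proves \eqref{e:fields}.

It remains to find $P$, which we do as in the vacuum case \cite{DLP2}. By
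\eqref{e:K} and \eqref{e:fields},
\begin{equation*}
K=2\Re\frac{\mu}{\zeta^3}-2e\Re\frac1{\zeta^3\bar\zeta}
+\frac e{|\zeta|^4}+\frac\Lambda3
=\Bigl(-\Re\frac\mu\zeta+\frac{e}{2|\zeta|^2}+\frac{\Lambda x^2}6\Bigr)''.
\end{equation*}
So the last equation in \eqref{e:poles} is equivalent to
\begin{equation}\label{e:P}
P=R^2\Bigl(\frac{\mu\bar\zeta+\bar\mu\zeta-e}{|\zeta|^2}
-\frac{\Lambda x^2}3\Bigr)+c_1x+c_0
\end{equation}
with real constants $c_0,c_1$. Put $\theta=1-\Lambda R^2/3$. By \eqref{e:P},
$|\zeta|^2(P-1+x^2)$ is a polynomial of degree at most four in which $x^4$ has
coefficient $\theta$. By \eqref{e:poles} it has double zeros at $x=\pm1$.
Hence it equals $\theta(1-x^2)^2$, which is \eqref{e:metric}. \qed

\subsection{Proof of Theorem \ref{t:KN}}
If the data are constant, then $\int_S\Im\Psi\,dA=0$ gives $\Omega=0$. The
data are then those of a Reissner--Nordstr\"om--(anti) de Sitter horizon of
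radius $R$ and charge $Q$. So we may assume \eqref{e:metric} and
\eqref{e:fields}.

Let $\zeta_\pm=\zeta(\pm1)$. Since
$\int_{-1}^1\zeta^{-2}dx=2/(\zeta_+\zeta_-)$, we have
\begin{equation}\label{e:Q}
Q=\frac{\sqrt2\,qR^2}{\zeta_+\zeta_-},\qquad
|Q|^2=\frac{eR^4}{|\zeta_+\zeta_-|^2}.
\end{equation}
Equate the expressions for $|\zeta|^2P$ given by \eqref{e:metric} and
\eqref{e:P}. This is an identity of polynomials in $x$, which we evaluate at
$x=-b+i\eta$. There the polynomials $\zeta$, $\bar\zeta$ and $1-x^2$ take the
values $0$, $2\eta$ and $\zeta_+\zeta_-$. We obtain
\begin{equation}\label{e:mu}
2\eta\mu=e+\theta R^{-2}\zeta_+^2\zeta_-^2 .
\end{equation}
Using \eqref{e:mu} and $2\eta=\zeta+\bar\zeta$ in \eqref{e:fields} gives
\begin{equation*}
2\eta\,\zeta\Psi=\frac e{|\zeta|^2}
-\frac{\theta\,\zeta_+^2\zeta_-^2}{R^2\zeta^2}.
\end{equation*}
Equation \eqref{e:ode} can be written as $(\zeta\Psi)'=-2i(\Psi-|\Phi|^2)$, so
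$2\Im\Psi=\Re(\zeta\Psi)'$. Since
$|\zeta_+|^2-|\zeta_-|^2=\Re(\zeta_-^2-\zeta_+^2)=4b$, we conclude that
\begin{equation}\label{e:nut}
\eta\int_{-1}^1\Im\Psi\,dx
=-\frac b{R^4}\Bigl(R^2+|Q|^2-\frac{\Lambda R^4}3\Bigr).
\end{equation}

Assume \eqref{e:generic}. The left side of \eqref{e:nut} vanishes, because $H$
has a global cross-section. Hence $b=0$, and then $\eta\ne0$ since $\zeta$ has
no zero. Replacing $(x,\varphi)$ by $(-x,-\varphi)$ if necessary, we may take
$\eta>0$. From $P(0)>0$ we get $\eta^2+\theta>0$, so we can define
\begin{equation*}
a=\frac R{\sqrt{\eta^2+\theta}},\qquad r_0=a\eta .
\end{equation*}
Then $R^2(1+\Lambda a^2/3)=r_0^2+a^2$, and
\begin{equation}\label{e:KNdata}
P=\frac{R^2(1-x^2)(1+\Lambda a^2x^2/3)}{r_0^2+a^2x^2},\qquad
\Phi=\frac{a^2q}{(r_0+iax)^2}.
\end{equation}
Consider the Kerr--Newman--(anti) de Sitter solution with rotation parameter
$a$ and complex charge parameter $\sqrt2\,a^2q$. Choose its mass parameter $M$
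so that $r_0$ is a root of
\begin{equation*}
\Delta_r=(r^2+a^2)(1-\Lambda r^2/3)-2Mr+2a^4|q|^2 .
\end{equation*}
The metric and the Maxwell component of its horizon $r=r_0$ are given by
\eqref{e:KNdata}, with $x=\pm\cos\vartheta$ according to the orientation. This
horizon is of aligned type D, so its Weyl component is also determined by
\eqref{e:fields} and \eqref{e:mu}. Hence it has the same data as $H$.

Now suppose that $R$ and $Q\ne0$ violate \eqref{e:generic}, so that
$\theta=-|Q|^2/R^2$. Take any $b\ne0$ and $\eta>|Q|/R$. Define $q$ by
\eqref{e:Q}, $\mu$ by \eqref{e:mu}, and $(g,\Phi,\Psi)$ by \eqref{e:metric}
and \eqref{e:fields}. Then $P>0$ on $(-1,1)$, $P(\pm1)=0$ and
$P'(\pm1)=\mp2$, so $g$ is a smooth metric on $S^2$. Equations \eqref{e:F} and
\eqref{e:G} hold with $F=q^{-1/2}\zeta$.

By \eqref{e:mu}, the rational function $P$ has the same principal parts at
$x=-b\pm i\eta$ as the right side of \eqref{e:P}, and it has the same
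quadratic term at infinity. So \eqref{e:P} holds for some $c_0,c_1$, and this
is \eqref{e:K}. Finally, \eqref{e:nut} gives $\int_S\Im\Psi\,dA=0$. By
Lemma~\ref{l:converse}, these are the data of a horizon of aligned type D with
a global cross-section. As $\theta b\ne0$, the function $P$ is not even.
Therefore $g$ has no isometry exchanging its poles, unlike the metric of any
Kerr--Newman--(anti) de Sitter horizon. \qed

\subsection{Proof of Theorem \ref{t:hair}}
A Weyl tensor with $\Psi_0=\Psi_1=0$ is of type D exactly when $\Psi_2\ne0$
and $3\Psi_2\Psi_4=2\Psi_3^2$. By Theorem~\ref{t:racz} and Lemma~\ref{l:bif},
it is enough to find smooth $g$ and $\omega$ such that the function $\Psi$
defined by \eqref{e:gauss} has no zeros and
\begin{equation}\label{e:E}
E:=3\Psi\bigl(\ethb\psi+\bar\Phi\,\ethb^2\Phi\bigr)-4\psi^2=0,
\qquad \psi=\ethb\Psi+\bar\Phi\,\ethb\Phi .
\end{equation}

Fix $0<\gamma<1$. Let $\mathcal X$ be the space of real $C^{5,\gamma}$
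functions on $(S^2,g_0)$ orthogonal to the spherical harmonics of degree $0$
and $1$. For $u,w\in\mathcal X$ put $g=e^{2u}g_0$ and $\omega=*dw$, so that
\begin{equation*}
K=e^{-2u}(R_0^{-2}-\Delta_0u),\qquad \Omega=e^{-2u}\Delta_0w .
\end{equation*}
The conformal structure is fixed, so we can regard $E$ as a section of a fixed
line bundle, that of spin weight $-2$. Then $(u,w,\Phi)\mapsto E$ is a smooth
map from $\mathcal X\times\mathcal X\times C^{3,\gamma}$ to $C^{1,\gamma}$. It
vanishes at $(0,0,q_0)$, where $\Psi$ is a constant $c$, and $c\ne0$ by
hypothesis. Its derivative at this point is
\begin{equation}\label{e:lin}
\dot E=3c\,\ethb^2\Bigl(-\tfrac12(\dot K+i\dot\Omega)
+2q_0\Re\dot\Phi+2q_0\dot\Phi\Bigr),
\end{equation}
where $\dot K=-(\Delta_0+2R_0^{-2})\dot u$ and $\dot\Omega=\Delta_0\dot w$.

The map $(\dot u,\dot w)\mapsto\dot K+i\dot\Omega$ is an isomorphism of
$\mathcal X\times\mathcal X$ onto the complex $C^{3,\gamma}$ functions
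orthogonal to the harmonics of degree $0$ and $1$. The operator $\ethb^2$ is
elliptic. It maps the harmonics of each degree $j\ge2$ bijectively onto the
harmonics of degree $j$ and spin weight $-2$, and the latter form a complete
system. Hence the derivative of $E$ in $(u,w)$ is an isomorphism. By the
implicit function theorem, \eqref{e:E} has a small solution $(u,w)$ for every
$\Phi$ near $q_0$ in $C^{3,\gamma}$. The solution depends smoothly on $\Phi$,
and $\Psi$ has no zeros.

If $\Phi$ is smooth, then so is the solution. Indeed, suppose that
$u,w\in C^{k,\gamma}$ with $k\ge5$. Then $\Psi\in C^{k-2,\gamma}$, and
\eqref{e:E} gives $\Psi_{\bar z\bar z}\in C^{k-3,\gamma}$ in a holomorphic
coordinate. Elliptic regularity gives $\Psi\in C^{k-1,\gamma}$, and then
$u,w\in C^{k+1,\gamma}$ by \eqref{e:gauss}. This proves the first statement.

For the second, let $x_1,x_2,x_3$ be the coordinate functions on
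$S^2\subset\mathbb R^3$. The functions $f_2=x_1x_2$ and $f_3=x_1x_2x_3$ are
harmonics of degree $2$ and $3$. Take $\Phi=q_0+tf$ with $f=f_2+f_3$ and $t$
real. By \eqref{e:lin},
\begin{equation*}
K=R_0^{-2}+8q_0tf+O(t^2)\qquad\text{in }C^{3,\gamma}.
\end{equation*}
Consequently
\begin{equation*}
dK\wedge d(\Delta_gK)=64q_0^2t^2\,df\wedge d(\Delta_0f)+O(t^3).
\end{equation*}
The form $df\wedge d(\Delta_0f)=-6R_0^{-2}f_2\,df_2\wedge dx_3$ is not
identically zero. So for small $t\ne0$ the functions $K$ and $\Delta_gK$ have
independent differentials on a non-empty open set. A Killing field of $g$
annihilates both functions. It therefore vanishes on this open set, and hence
everywhere. \qed

\end{document}
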